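\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Cv}{\mathbb{C}_v}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Bn}{\mathcal{B}_n}
\newcommand{\Hv}{\widehat{H}_v}
\newcommand{\val}{\operatorname{val}}
\newcommand{\trop}{\operatorname{trop}}

\begin{document}

\title[The Elkies bound for polarized dynamical systems]{A short proof of the Elkies bound for polarized dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37P30, 11G10. Secondary: 11G50, 14G40}

\begin{abstract}
We give a short proof of Looper's Elkies-type bound for polarized dynamical systems over product formula fields, by expanding polynomials ``in base $F$'' for a lift $F$ of the map. We then derive her Lehmer-type bound for abelian varieties without pluripotential theory, equidistribution, or N\'eron models. The argument needs no hypothesis on residue fields, and it improves the lower bound from $C/(D^{2g+3}(\log D)^{2g})$ to $C/(D^{2g+1}(\log D)^{2g})$.
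\end{abstract}

\maketitle

\section{Introduction}

Many results on points of small canonical height for a rational map of $\PP^1$ rest on one inequality: the Green's function of Baker and Rumely \cite{BR}, summed over the pairs in a set of $n$ points, is at least $-Cn\log n$. This is Baker's dynamical version \cite{Baker} of a bound of Elkies. Looper \cite{Looper} extended it to every dimension by working with determinants of sections in place of products of differences. Our first aim is a short proof of her theorem \cite[Theorem 1.1]{Looper}. The notation is explained in \S\ref{section:background}.

\begin{thm}[Looper; cf.~Theorem \ref{thm:main}]\label{intro:main}
Let $K$ be a product formula field, let $f:\PP^N_K\to\PP^N_K$ be a morphism of degree $d\ge2$, and let $X\subseteq\PP^N_K$ be a closed subvariety of positive dimension with $f(X)\subseteq X$. There is a constant $C$ such that
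\[
\sum_{v\in M_K}\log d_{\Bn}\big(\mathcal{K}_v\cap\pi_v^{-1}(X_v)\big)\le\frac{C\log n}{n}
\]
for every $n\ge2$ and every basis $\Bn$ of $H^0(X,\OO(n))$.
\end{thm}

The construction in \cite[\S2.2]{Looper} presupposes that the sections of $\OO_X(n)$ are restrictions of forms. In that setting our constant, like hers, depends only on $f$. We also treat arbitrary embeddings, for which $C$ must be allowed to depend on $X$ (Remark \ref{rmk:constant}).

Our second aim is to simplify the passage from Theorem \ref{intro:main} to its application to abelian varieties, which is the longest part of \cite{Looper}. The simpler argument proves more.

\begin{thm}[cf.~Theorem \ref{thm:Lehmer}]\label{intro:Lehmer}
Let $A$ be an abelian variety of dimension $g$ over a product formula field $K$, with a symmetric ample line bundle $\LL$. There is a $C=C(A,K,\LL)>0$ with the following property. Suppose that $P\in A(\overline K)$ is non-torsion and lies in no torsion translate of an abelian subvariety of $A_{\overline K}$ with everywhere potential good reduction. If $D\ge\max\{2,[K(P):K]\}$, then
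\[
\hat h_\LL(P)\ge\frac{C}{D^{2g+1}(\log D)^{2g}}.
\]
\end{thm}

In \cite[Theorem 1.2]{Looper} the exponent of $D$ is $2g+3$, and the residue fields are assumed perfect. Over number fields the bound above is due to Masser \cite{Masser1,Masser2} and holds for all non-torsion points. Our proof recovers this as well.

Looper's bases have since been used by Yap \cite{Yap} for quantitative equidistribution. Looper and Yap \cite{LY} combine them with the equidistribution of Fekete points to prove uniform boundedness of torsion over function fields of characteristic $0$. Gao and Gu \cite{GG} reach such uniform bounds by another route, through the arithmetic Hilbert--Samuel theorem and metrics perturbed by tropical bump functions. Here the dynamical system is fixed, and we claim no uniformity in $A$.

The plan for Theorem \ref{intro:main} is that of Baker and Looper: find a basis whose members are products of $O(\log n)$ coordinates of iterates of a lift $F$ of $f$, and bound the determinant entry by entry. The work lies in finding the basis. Looper applies Macaulay's effective elimination theorem to powers of the coordinates of every iterate, choosing the degrees greedily and estimating the number of steps. We use only the Nullstellensatz, for $F$ itself and with no degree bound. It makes $K[x_0,\dots,x_N]$ a finite module over $K[F_0,\dots,F_N]$, and iterating this fact expands a form of degree $n$ into about $\log_dn$ digits.

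For Theorem \ref{intro:Lehmer} we keep Looper's outline, which combines Theorem \ref{intro:main}, a gain at one place, and a zero estimate. She obtains the gain from the equidistribution of Fekete points \cite{BE,BGM} and of torsion points, Gubler's description of the canonical measure \cite{Gubler}, and the behavior of N\'eron component groups under base change. We obtain it by exchanging the points in the determinant one at a time. This works on any set where some section stays away from its supremum, and at a bad place two such sets cover $A$. In particular $P$ need not be multiplied into the identity component of a N\'eron model, the step that costs a factor $D^2$ in \cite{Looper}.

\section{Definitions, Background, and Digit Expansions}\label{section:background}

A \emph{product formula field} is a field $K$ with a nonempty set $M_K$ of inequivalent nontrivial absolute values such that each $\alpha\in K^*$ has $|\alpha|_v=1$ for almost all $v$ and $\prod_v|\alpha|_v=1$. Taking $\alpha=2$ shows that only finitely many $v$ are archimedean. We write $\Cv$ for the completion of an algebraic closure of $K_v$.

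Throughout \S\S\ref{section:background}--\ref{section:main}, $X$ and $f$ are as in Theorem \ref{intro:main}, and $F=(F_0,\dots,F_N)$ is a lift of $f$ by forms of degree $d$ over $K$. Its iterates are written $F^j$. Let $X_v=X\times_K\Cv$, let $\pi_v:\Cv^{N+1}\setminus\{0\}\to\PP^N(\Cv)$ be the projection, and let $\|z\|_v=\max_i|z_i|_v$.

\subsection{Green's functions and transfinite diameters}

By the Nullstellensatz, the ideal $(F_0,\dots,F_N)$ contains a power of each variable. Hence there are constants $\kappa_v\ge0$, almost all zero, such that
\[
\big|\log\|F(z)\|_v-d\log\|z\|_v\big|\le(d-1)\kappa_v\qquad(z\ne0).
\]
By telescoping, $\Hv(z)=\lim_jd^{-j}\log\|F^j(z)\|_v$ exists, is continuous, and lies within $\kappa_v$ of $\log\|z\|_v$. It satisfies $\Hv\circ F=d\Hv$ and $\Hv(\lambda z)=\Hv(z)+\log|\lambda|_v$. The \emph{homogeneous filled Julia set} $\mathcal K_v$ consists of the points whose $F$-orbit does not tend to infinity. Thus
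\[
J_v:=\mathcal K_v\cap\pi_v^{-1}(X_v)=\{z\in\pi_v^{-1}(X_v):\Hv(z)\le0\},
\]
and
\begin{equation}\label{eqn:Julia}
F(J_v)\subseteq J_v,\qquad R_v:=\sup_{z\in J_v}\max\{1,\|z\|_v\}\le e^{\kappa_v}.
\end{equation}

Put $V_n=H^0(X,\OO(n))$ and $c=c(n)=\dim V_n$. We regard sections as homogeneous functions on the cone $\pi_v^{-1}(X_v)$. By Serre vanishing, the forms of degree $n$ restrict onto $V_n$ for all large $n$. So for any $n\ge1$, each element of $V_n$ has a power that is a form. It is therefore bounded on every $J_v$, and bounded by $1$ on almost every $J_v$.

\begin{definition}[{\cite[\S2.1]{Looper}}]
For a basis $\Bn=\{\eta_1,\dots,\eta_c\}$ of $V_n$, set
\[
d_{\Bn}(J_v)=\sup_{z_1,\dots,z_c\in J_v}\big|\det(\eta_j(z_i))\big|_v^{1/(nc)}.
\]
For $\vec P=(P_1,\dots,P_c)\in X(\Cv)^c$, with arbitrary lifts $z_i$ of the $P_i$, set
\[
g_{n,v}(\vec P)=\frac1c\sum_{i=1}^c\Hv(z_i)-\frac1{nc}\log\big|\det(\eta_j(z_i))\big|_v.
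\]
\end{definition}

We have dropped from $g_{n,v}$ a resultant term whose sum over $v$ is zero. Every point has lifts at which $\Hv$ is negative and arbitrarily close to $0$, so
\begin{equation}\label{eqn:inf}
\inf g_{n,v}=-\log d_{\Bn}(J_v).
\end{equation}
Changing $\Bn$ or $F$ adds to each $g_{n,v}$ a fixed multiple of $\log|\alpha|_v$, for some $\alpha\in K^*$. Hence the sum in Theorem \ref{intro:main} depends on neither choice.

\subsection{The digit basis}

The algebra $K[x_0,\dots,x_N]/(F_0,\dots,F_N)$ is finite-dimensional, again by the Nullstellensatz. Fix monomials forming a basis of it, call them \emph{digits}, and let $q$ be their largest degree.

\begin{lem}\label{lem:digits}
Let $n\ge1$ and $k=\lfloor\log_dn\rfloor$. The forms of degree $n$ are spanned over $K$ by the degree $n$ products
\begin{equation}\label{eqn:digits}
b_0\cdot(b_1\circ F)\cdots(b_k\circ F^k),\qquad b_0,\dots,b_k\text{ digits}.
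\end{equation}
\end{lem}

\begin{proof}
A form $\Phi$ is a linear combination of digits plus a sum $\sum F_iG_i$, where the $G_i$ are forms of lower degree. Induction on the degree gives
\[
\Phi=\sum_{b\text{ a digit}}b\cdot(\Phi_b\circ F),
\]
with each $\Phi_b$ zero or a form of degree $(\deg\Phi-\deg b)/d$. Start with $\deg\Phi=n$, expand the $\Phi_b$ in the same way, and repeat. After $k+1$ rounds the remaining forms have degree at most $n/d^{k+1}<1$, so they are constants.
\end{proof}

\begin{rmk}\label{rmk:basis}
These products are in fact a basis, though we do not need this. As $F_0,\dots,F_N$ is a regular sequence, the digits are counted by degree by $Q(T)=(1+T+\dots+T^{d-1})^{N+1}$. The products are then counted by $\prod_{j\ge0}Q(T^{d^j})=(1-T)^{-N-1}$, the Hilbert series of the polynomial ring. We also see that $q=(N+1)(d-1)$.
\end{rmk}

\section{Bounds on the transfinite diameter}\label{section:main}

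\subsection{Main theorems}

Let $\epsilon_v=1$ if $v$ is archimedean, and $\epsilon_v=0$ otherwise.

\begin{thm}\label{thm:local}
Suppose that the forms of degree $n\ge1$ restrict onto $V_n$. Then $V_n$ has a basis $\Bn$ such that, for every $v$,
\[
n\log d_{\Bn}(J_v)\le q(1+\log_dn)\log R_v+\epsilon_vN\log(n+1).
\]
\end{thm}

\begin{proof}
Choose $\Bn$ among the products \eqref{eqn:digits}. Since $F(J_v)\subseteq J_v$, each of the $k+1$ factors has absolute value at most $R_v^q$ on $J_v$. Expanding the determinant gives
\[
|\det(\eta_j(z_i))|_v\le(c!)^{\epsilon_v}R_v^{q(k+1)c}\qquad(z_1,\dots,z_c\in J_v).
\]
Finally, $c!\le c^c$ and $c\le(n+1)^N$.
\end{proof}

The product formula was not used here. With the value of $q$ from Remark \ref{rmk:basis}, this is the local estimate \cite[Theorem 3.1]{Looper} for the digit basis, with explicit constants.

\begin{thm}[cf.~Theorem \ref{intro:main}]\label{thm:main}
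There is a $C=C(X,f)$ such that
\begin{equation}\label{eqn:main}
\sum_{v\in M_K}\log d_{\Bn}(J_v)\le\frac{C\log n}{n}
\end{equation}
for all $n\ge2$ and all bases $\Bn$ of $V_n$. For those $n$ such that the forms of degree $n$ restrict onto $V_n$, one may take $C=C(f)$.
\end{thm}

\begin{proof}
The sum does not depend on the basis. If the forms restrict onto $V_n$, add the inequalities of Theorem \ref{thm:local} over $v$. By \eqref{eqn:Julia}, the sum is at most
\[
\frac{q(1+\log_dn)}{n}\sum_v\kappa_v+\frac{N\log(n+1)}{n}\sum_v\epsilon_v,
\]
which has the required shape and does not involve $X$. Only finitely many $n$ remain. For each of them the sum is bounded above, because the members of $\Bn$ are bounded on every $J_v$, and by $1$ on almost every $J_v$. So it suffices to enlarge $C$.
\end{proof}

\begin{rmk}\label{rmk:constant}
For arbitrary embeddings the dependence on $X$ cannot be removed. Over $\mathbb Q$, the coordinatewise squaring map of $\PP^3$ preserves the smooth rational curves $[x^e:x^{e-1}y:xy^{e-1}:y^e]$, $e\ge3$. Here $V_n$ is the space of binary forms of degree $ne$, and the monomial basis gives a Vandermonde determinant on the unit bidisk. Its supremum is $1$ at each prime and $c^{c/2}$ at infinity. The sum in \eqref{eqn:main} is therefore $\log(ne+1)/(2n)$, which is unbounded in $e$.
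\end{rmk}

\subsection{Exchanging points in a determinant}

The proof of Theorem \ref{intro:main} is complete, and we turn to the tools for Theorem \ref{intro:Lehmer}. From now on $X$ is smooth and geometrically connected, of dimension $g$. Fix $v$. For $s\in V_m\otimes\Cv$, a point $P\in X(\Cv)$ with lift $z$, and a set $U\subseteq X(\Cv)$, put
\[
|s|(P)=|s(z)|_v\,e^{-m\Hv(z)},\qquad\|s\|_U=\sup_{P\in U}|s|(P).
\]
We write $\|s\|_X$ when $U=X(\Cv)$. As in \eqref{eqn:inf}, it equals $\sup_{J_v}|s|_v$.

The next proof adapts two classical devices of potential theory: a Bernstein--Walsh inequality, and the exchange that bounds the Lagrange polynomials of a Fekete set.

\begin{prop}\label{prop:gain}
Suppose that $\|s\|_U<\|s\|_X$ for some $s\in V_m\otimes\Cv$. Then there are $\delta>0$ and $n_1\ge1$ such that, for all large multiples $n$ of $n_1$,
\[
g_{n,v}(\vec P)\ge\inf g_{n,v}+\delta\qquad\text{for all }\vec P\in U^{c(n)}.
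\]
\end{prop}

\begin{proof}
We first produce many sections that are small on $U$. Choose $\|s\|_U<\alpha<\beta<\|s\|_X$. The set
\[
\Omega=\{z\in\pi_v^{-1}(X_v):\Hv(z)<0,\ |s(z)|_v>\beta\}\subseteq J_v
\]
is a nonempty open subset of a manifold of dimension $g+1$. By the inverse function theorem, its projection to some $g+1$ of the coordinates contains a polydisk. Let $W_l$ be the space of forms of degree $l\ge1$ over $\Cv$ in these coordinates. Expand $t\in W_l$ about the center of the polydisk, and apply Cauchy's inequality to each of the at most $(l+1)^{g+1}$ coefficients. As $J_v$ is bounded, this gives an $M$, independent of $l$, such that
\[
0<\|t\|_X\le M^l\sup_\Omega|t|_v\qquad(0\ne t\in W_l).
\]
Fix $k\ge1$ with $(\beta/\alpha)^k>2M$, and put $n_1=km+1$ and $n=n_1l$. For $0\ne t\in W_l$, the section $w=s^{kl}t$ has degree $n$, and
\begin{equation}\label{eqn:small}
\|w\|_X\ge\beta^{kl}M^{-l}\|t\|_X>2^l\alpha^{kl}\|t\|_X\ge2^l\|w\|_U.
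\end{equation}

Now put $\Delta=\exp(-nc\,g_{n,v})$. Let $\vec P\in X(\Cv)^c$ have fewer than $\dim W_l$ entries outside $U$, and choose $t\ne0$ vanishing at those entries. By \eqref{eqn:small}, there is a point $Q$ with $|w|(Q)>2^l|w|(P_i)$ for every $i$. The matrix of values of $w,\eta_1,\dots,\eta_c$ at lifts of $Q,P_1,\dots,P_c$ is singular, since $w$ is a combination of the $\eta_j$. Expanding its determinant along the column of $w$ gives
\[
|w|(Q)\,\Delta(\vec P)\le\sum_{i=1}^c|w|(P_i)\,\Delta(P_1,\dots,P_{i-1},Q,P_{i+1},\dots,P_c).
\]
So exchanging a suitable $P_i$ for $Q$ multiplies $\Delta$ by at least $2^l/c$.

Each exchange moves at most one entry out of $U$. Starting from $\vec P\in U^{c(n)}$, we can therefore make $\dim W_l$ exchanges, and we find that
\[
g_{n,v}(\vec P)\ge\inf g_{n,v}+\frac{\dim W_l}{c}\cdot\frac{l\log2-\log c}{n}.
\]
Since $\dim W_l\sim l^g/g!$ and $c\sim(\deg X)n^g/g!$, the last term has a positive limit as $l\to\infty$.
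\end{proof}

\begin{definition}
The place $v$ is \emph{non-multiplicative} for $(X,f)$ if there are sections $s_i\in V_{m_i}\otimes\Cv$ with $\|s_1s_2\|_X<\|s_1\|_X\|s_2\|_X$.
\end{definition}

One such place yields a higher-dimensional form of \cite[Theorem 1.14]{Baker}. Let $\hat h_f=\lim_jd^{-j}h\circ f^j$ be the canonical height, where $h$ is the Weil height on $\PP^N(\overline K)$.

\begin{thm}\label{thm:hypersurface}
Suppose that $(X,f)$ has a non-multiplicative place $v_0$. There are $\varepsilon,B>0$ such that, whenever $D\ge2$ and $[K':K]\le D$, some nonzero section over $K'$, of positive degree at most $BD\log D$, vanishes on
\[
S=\{P\in X(K'):\hat h_f(P)\le\varepsilon/D\}.
\]
\end{thm}

\begin{proof}
Working at $v_0$, choose $0<\rho<1$ with $\|s_1s_2\|_X\le\rho^2\|s_1\|_X\|s_2\|_X$. The two sets
\[
U_i=\{P:|s_i|(P)\le\rho\|s_i\|_X\}
\]
cover $X(\mathbb C_{v_0})$. Proposition \ref{prop:gain} applies to both, with a common $\delta$ and $n_1$. Put $\varepsilon=\delta/2$, take $C$ from Theorem \ref{thm:main}, and let $n$ be the least multiple of $n_1$ exceeding $B_0D\log D$. For $B_0$ large, independently of $D$, the proposition holds for this $n$ and $C(\log n)/n<\varepsilon/D$.

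For each $v$, let $\sigma$ run over the $K$-embeddings $K'\to\Cv$, each repeated according to the inseparable degree. There are $D'=[K':K]$ terms, and $\prod_\sigma\sigma(\alpha)=N_{K'/K}(\alpha)$. If $z\in(K')^{N+1}$ lifts $P$, then $\hat h_f(P)=\frac1{D'}\sum_v\sum_\sigma\Hv(\sigma z)$. Fix one embedding $\sigma_0$ at $v_0$, and let $S_i=\{P\in S:\sigma_0P\in U_i\}$.

Suppose that no nonzero element of $V_n\otimes K'$ vanishes on $S_i$. Then there are $P_1,\dots,P_c\in S_i$ whose determinant is nonzero. Apply the product formula to the norm of this determinant. Using Proposition \ref{prop:gain} at $\sigma_0$, and then \eqref{eqn:inf} and \eqref{eqn:main}, we get
\begin{align*}
\frac{\varepsilon}{D}\ge\frac1c\sum_{j=1}^c\hat h_f(P_j)&=\frac1{D'}\sum_v\sum_\sigma g_{n,v}(\sigma\vec P)\\
&\ge\frac{\delta}{D'}+\sum_v\inf g_{n,v}\ge\frac{2\varepsilon}{D}-\frac{C\log n}{n}.
\end{align*}
This contradicts the choice of $n$. Hence each $S_i$ lies in the zero set of a nonzero section of degree $n$. The product of the two sections is nonzero and vanishes on $S=S_1\cup S_2$.
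\end{proof}

\section{A Lehmer-type bound for abelian varieties}\label{section:Lehmer}

Let $A/K$ be an abelian variety of dimension $g\ge1$, with a symmetric ample line bundle $\LL$. By Fakhruddin's theorem \cite[Corollary 2.2 and its proof]{Fakhruddin}, an endomorphism of a projective variety over an infinite field, polarized by an ample bundle, extends to $\PP^N$ under an embedding given by some power of that bundle. We apply this to $[2]$ and $\LL^2$. It gives $A\subseteq\PP^N$ with $\OO_A(1)\cong\LL^{2m}$, and a morphism $f$ of degree $4$ extending $[2]$. On $A$ we have $\hat h_f=2m\hat h_\LL$.

To use Theorem \ref{thm:hypersurface}, we must find a non-multiplicative place, and show that a hypersurface cannot contain too many consecutive multiples of a point.

For the first task we use Raynaud's uniformization; see \cite[\S1]{BL}, \cite[\S6.5]{Berkovich}, or \cite{FRSS}. Let $v$ be a nonarchimedean place at which $A$ does not have potential good reduction. Then the Berkovich space $A_v^{\mathrm{an}}$ is the quotient $G^{\mathrm{an}}/\Gamma$ of a semiabelian variety $G/\Cv$ by a subgroup $\Gamma\subset G(\Cv)$. Moreover, for some $r\ge1$ there is a continuous map $\val:G^{\mathrm{an}}\to\mathbb R^r$, additive on $G(\Cv)$, that takes $\Gamma$ isomorphically onto a full lattice $\Lambda$.

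\begin{lem}\label{lem:badplace}
If $v$ is archimedean, or if $A$ does not have potential good reduction at $v$, then $v$ is non-multiplicative for $(A,f)$.
\end{lem}

\begin{proof}
Suppose instead that $\|\cdot\|_A$ is multiplicative. Setting $|s/t|_\xi=\|s\|_A/\|t\|_A$, for sections $s$ and $t\ne0$ of equal degree, defines an absolute value on the function field $\Cv(A)$ extending $|\cdot|_v$. For archimedean $v$ this contradicts the Gelfand--Mazur theorem. For nonarchimedean $v$ it defines a point $\xi\in A_v^{\mathrm{an}}$.

Let $\tau$ be translation by a point $a\in A(\Cv)$ with $2a=0$. We claim that $\tau$ fixes $\xi$. As $\OO_A(1)$ is a square, the theorem of the square gives $\tau^*\OO_A(1)\cong\OO_A(1)$. So $\tau$ lifts to an automorphism $T$ of the cone that commutes with scalars. Since $[2]\circ\tau=[2]$, the maps $F\circ T$ and $F$ differ by an invertible regular function on $A_v$, which is a constant. After rescaling $T$ we have $F\circ T=F$. Then $T$ preserves $\Hv$, hence also $\|\cdot\|_A$, and the claim follows.

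On the other hand, $\val$ induces a continuous map $\trop:A_v^{\mathrm{an}}\to\mathbb R^r/\Lambda$. The identity $\trop\circ\,\tau=\trop+\trop(a)$ holds on the dense subset $A(\Cv)$, hence everywhere. Evaluating at $\xi$ gives $\trop(a)=0$. But $G(\Cv)$ is divisible, so it contains a point $b$ with $2b\in\Gamma\setminus2\Gamma$. The image $a$ of $b$ has $2a=0$ and $\trop(a)\ne0$, a contradiction.
\end{proof}

The second task is a special case of the zero estimates of Masser and W\"ustholz \cite{MW}. We include the standard geometric argument (cf.~\cite{Moreau}), which works in every characteristic.

\begin{lem}\label{lem:zero}
Suppose that $A$ is geometrically simple. Let $Z$ be an ample effective divisor on $A_{\overline K}$, with self-intersection number $E=(Z^g)$. If $P\in A(\overline K)$ is non-torsion, then $iP\notin Z$ for some $0\le i\le gE$.
\end{lem}

\begin{proof}
Give an irreducible subvariety $Y$ the weight $(Z^{\dim Y}\cdot Y)\ge1$. A translate $Z'$ of $Z$ is numerically equivalent to $Z$, so the weights of the components of $Y\cap Z'$ add up to at most the weight of $Y$. By induction, a finite intersection of translates of $Z$ has at most $E$ components.

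If the lemma fails, then the nested sets
\[
Z_j=\bigcap_{i=0}^{jE}(Z-iP),\qquad 0\le j\le g,
\]
all contain $0$. Their dimensions lie between $0$ and $g-1$, so $\dim Z_j=\dim Z_{j+1}$ for some $j$. Let $Y$ be a component of $Z_{j+1}$ of this dimension. Then $Y,Y+P,\dots,Y+EP$ are components of $Z_j$, so two of them coincide. Thus a nonzero multiple of $P$ stabilizes $Y$. But the stabilizer of $Y$ is a proper closed subgroup of the simple abelian variety $A_{\overline K}$, and so is finite. This contradicts the assumption on $P$.
\end{proof}

\begin{thm}[cf.~Theorem \ref{intro:Lehmer}]\label{thm:Lehmer}
There is a $C=C(A,K,\LL)>0$ such that
\[
\hat h_\LL(P)\ge\frac{C}{D\,(D\log D)^{2g}}
\]
whenever $P\in A(\overline K)$ is non-torsion, $D\ge\max\{2,[K(P):K]\}$, and one of the following holds:
\begin{enumerate}
\item $P$ lies in no torsion translate of an abelian subvariety of $A_{\overline K}$ with everywhere potential good reduction;
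\item $K$ has an archimedean place.
\end{enumerate}
\end{thm}

\begin{proof}
First suppose that $A$ is geometrically simple and has a place as in Lemma \ref{lem:badplace}. Apply Theorem \ref{thm:hypersurface} with $K'=K(P)$. It gives an ample effective divisor $Z$, with $E=(Z^g)\le(BD\log D)^g\deg A$, that contains every point of $A(K')$ with $\hat h_f\le\varepsilon/D$. By Lemma \ref{lem:zero}, some $iP$ with $0\le i\le gE$ lies off $Z$. Therefore
\[
2m(gE)^2\,\hat h_\LL(P)\ge\hat h_f(iP)>\varepsilon/D,
\]
which is the required bound.

The reduction to this case is standard (cf.~\cite[\S2]{BS}). A finite extension of $K$ is again a product formula field, and it has the same heights when its absolute values are suitably normalized. By Poincar\'e reducibility, we may thus assume that there are geometrically simple abelian subvarieties $A_j\subseteq A$ and homomorphisms $\psi_j:A\to A_j$, all over $K$, such that $\prod A_j\to A$ is an isogeny and $\sum\psi_j$ is multiplication by a positive integer.

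We claim that for some $j$, the point $\psi_j(P)$ is non-torsion and $A_j$ has a place as in Lemma \ref{lem:badplace}. In case (2) this is clear. In case (1), let $A'$ be the sum of those $A_j$ with everywhere potential good reduction. It has the same property, being isogenous to their product. If the claim failed, a nonzero multiple of $P$ would lie in $A'$. As $A'(\overline K)$ is divisible, $P$ would lie in a torsion translate of $A'$, contrary to (1).

Fix a symmetric ample $\LL_j$ on each $A_j$, and an integer $k\ge1$ such that every $\LL^k\otimes\psi_j^*\LL_j^{-1}$ is ample. The canonical height of a symmetric ample bundle is nonnegative, so $k\hat h_\LL(P)\ge\hat h_{\LL_j}(\psi_j(P))$. Now apply the simple case to the point $\psi_j(P)$ given by the claim. Its degree is at most $D$, and since $\dim A_j\le g$ and $D\log D>1$, the theorem follows.
\end{proof}

\end{document}
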